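\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mbS}{\mathbb S}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcK}{\mathcal K}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\vungoc}{V\~u Ng\d{o}c}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Explicit models for all compact semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

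\begin{abstract}
We give a Delzant type construction of compact semitoric systems. Every marked semitoric polygon is realised on the quotient of an explicit real algebraic set by a torus, with a momentum map that is affine in the squared moduli of the coordinates. This yields any number of focus-focus points and fibres with any number of pinches. Polynomial Hamiltonians on the same manifolds realise every twisting index and every finite part of the Taylor series invariants, and their limits realise every compact semitoric system up to isomorphism. Moreover, we extend the octagon family of De Meulenaere and Hohloch to every Delzant polygon whose non-vertical edges have integer slopes.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Integrable systems are studied in mechanics for their dynamics and in symplectic geometry for the singular Lagrangian fibrations they define. Both subjects need examples in which one can compute. Toric systems supply them freely, since the construction of Delzant \cite{Del} turns a momentum polygon into a global formula for the system. This paper gives a construction of the same kind for compact semitoric systems, which may also have focus-focus singularities.

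Let $(M,\om)$ be a compact connected symplectic $4$-manifold. An integrable system $F=(J,H):M\to\R^2$ is \emph{semitoric} if $J$ generates an effective $2\pi$-periodic flow and all singular points are nondegenerate of elliptic-regular, elliptic-elliptic or focus-focus type. A fibre with $k$ focus-focus points is a torus with $k$ pinches. Pelayo \& \vungoc\ \cite{PV1,PV2} classified these systems when each level of $J$ contains at most one focus-focus point, and Palmer \& Pelayo \& Tang \cite{PPT} did so in general. The invariants are a polygon with one marked point for each focus-focus point, the twisting index, and certain Taylor series. All admissible invariants occur, but the existence proofs glue local models and give no global formula.

Explicit systems have therefore been found family by family. Hohloch \& Palmer \cite{HP} obtained two focus-focus points on $\mbS^2\times\mbS^2$, and Le Floch \& Palmer \cite{LP1} perturbed toric systems on Hirzebruch surfaces by invariant functions. With that method, De Meulenaere \& Hohloch \cite{DH} deformed the toric system of an octagon into a system with four focus-focus points and two double pinched tori. They noted that fibres with more pinches, and control of the Taylor series or the twisting index, lay beyond their techniques. Recently Mura \cite{Mura} gave, for each $n$, a system with $2n$ focus-focus points on a toric manifold. Le Floch \& Palmer \cite{LP2} completed the list of explicit models for the \emph{strictly minimal} marked polygons, and pointed out that they had no universal method for passing from a marked polygon to a system.

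Here is such a method. Consider a marked semitoric polygon (Definition \ref{def:polygon})
\[
\De=\{(j,y)\mid j_-\le j\le j_+,\ \varphi_-(j)\le y\le\varphi_+(j)\}
\]
with marked points $(j_\nu,y_\nu)$, $1\le\nu\le s$, which may coincide. Write $x_+=\max(x,0)$ and
\[
\sigma(j):=\sum_\nu (j-j_\nu)_+,\qquad \hat\varphi:=\varphi_++\sigma .
\]
Let $\hat\De$ be the polygon between the graphs of $\varphi_-$ and $\hat\varphi$. Let $\mcE_-$ and $\mcE_+$ be the sets of edges of these two graphs, and $\mcE_0$ the set of vertical edges of $\De$. Each edge $e$ has a defining inequality $\ell_e(j,y)\ge0$ on $\hat\De$ with primitive integral gradient. We write this gradient as $(m_e,k_e)$, $(m_e,-k_e)$ or $(m_e,0)$ for $e$ in $\mcE_-$, $\mcE_+$ or $\mcE_0$, so that $k_e\geq 1$.

Take one complex coordinate $z_e$ for each edge and two coordinates $u_\nu,v_\nu$ for each marked point, $d$ in total, and set
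\[
A:=\prod_{e\in\mcE_-}\bigl(|z_e|^2z_e\bigr)^{k_e},\qquad B:=\prod_{e\in\mcE_+}\bigl(|z_e|^2z_e\bigr)^{k_e}.
\]
Given $\alpha_\nu,\beta_\nu\in\C\setminus\{0\}$, let $\widetilde M\subset\C^d$ be the set of points which satisfy
\begin{equation}\label{eq:linear}
\begin{aligned}
\tfrac12|z_e|^2&=\ell_e(J,H) && (e\in\mcE_-\cup\mcE_0),\\
\tfrac12|z_e|^2&=\ell_e\bigl(J,\,H+\tfrac12\textstyle\sum_\nu|u_\nu|^2\bigr) && (e\in\mcE_+),\\
\tfrac12\bigl(|u_\nu|^2-|v_\nu|^2\bigr)&=J-j_\nu && (1\le\nu\le s)
\end{aligned}
\end{equation}
for some real numbers $J,H$, together with
\begin{equation}\label{eq:trinomial}
u_\nu v_\nu=\alpha_\nu A-\beta_\nu B\qquad(1\le\nu\le s).
\end{equation}
The numbers $J,H$ are affine functions of the squared moduli. The equations \eqref{eq:linear} describe a level set of the momentum map of a subgroup $N\subset\T^d$, as in Delzant's construction, which is the case $s=0$. Finally, put
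\[
a:=\prod_{e\in\mcE_-}(2\ell_e)^{3k_e/2},\qquad b:=\prod_{e\in\mcE_+}(2\ell_e)^{3k_e/2},\qquad L:=\max_{\hat\De}|\del_yb| .
\]

\begin{theorem}\label{thm:polygon}
Let $\De$ be any marked semitoric polygon. Assume that the ratios $\alpha_\nu/\beta_\nu$ are pairwise distinct and that $L\sum_\nu|\beta_\nu|\le1$. Then $M:=\widetilde M/N$, with the form $\om$ induced from $\C^d$, is a compact connected symplectic $4$-manifold, and $F=(J,H)$ is a semitoric system with polygon $\De$. Its focus-focus points are the $s$ points $p_\nu=\{u_\nu=v_\nu=0\}$, and $J(p_\nu)=j_\nu$. For the coefficients of Proposition \ref{prop:heights}, its marked points are exactly $(j_\nu,y_\nu)$.
\end{theorem}

There is no restriction on the isotropy of the circle action or on the number of focus-focus points in a level of $J$ or in a fibre of $F$. A simple special case is the following.

\begin{corollary}\label{cor:pinched}
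Let $s\ge1$, $\zeta=e^{2\pi i/s}$ and $0<\varepsilon\le(3s\sqrt{2s+2})^{-1}$. Consider in $\C^{2s+4}$ the equations
\begin{gather*}
|z_1|^2+|z_2|^2+\textstyle\sum_\nu|u_\nu|^2=2s+2,\qquad |z_3|^2+|z_4|^2=4,\qquad |u_\nu|^2-|v_\nu|^2=|z_3|^2-2,\\
u_\nu v_\nu=\varepsilon\bigl(\zeta^\nu|z_1|^2z_1-|z_2|^2z_2\bigr).
\end{gather*}
On the quotient by the torus generated by the first line, $\bigl(\frac12|z_3|^2-1,\frac12|z_1|^2\bigr)$ is a semitoric system with exactly one focus-focus fibre, which is a torus with $s$ pinches.
\end{corollary}

The remaining invariants can be prescribed without changing $(M,\om,J)$.

\begin{theorem}\label{thm:taylor}
Let $F^*$ be any compact semitoric system, and let $(M,\om,(J,H))$ be the system of Theorem \ref{thm:polygon} with the same marked polygon. There are polynomials $H_1,H_2,\dots$ in $|z_e|^2,|u_\nu|^2,|v_\nu|^2$ with the following properties.
\begin{enumerate}
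\item Each $(J,H_n)$ is semitoric. It has the marked polygon and the twisting index of $F^*$, and its Taylor series invariants agree with those of $F^*$ up to degree $n$.
\item The $H_n$ converge in $C^\infty(M)$ to a function $H_\infty$, and $(J,H_\infty)$ is a semitoric system isomorphic to $F^*$.
\end{enumerate}
\end{theorem}

Our last result concerns bifurcations. Let $\De$ be a Delzant polygon whose non-vertical edges have integer slopes, and let $(M,\om,(J,H))$ be its toric system. Call a vertex \emph{interior} if it lies over $]j_-,j_+[$. With $\mcE:=\mcE_-\cup\mcE_+$, define
\begin{equation}\label{eq:X}
Z:=\prod_{e\in\mcE_-}z_e\prod_{e\in\mcE_+}\overline{z_e},\qquad
D:=\sum_{\{e,f\}\subset\mcE}\ \prod_{g\in\mcE\setminus\{e,f\}}|z_g|^2,\qquad X:=\frac{\re Z}{\sqrt D},
\end{equation}
where the sum runs over pairs of distinct edges.

\begin{theorem}\label{thm:family}
Let $0<\gamma<\frac12$ and $F_t:=(J,(1-2t)H+t\gamma X)$. Then $(F_t)_{0\le t\le1}$ is a semitoric transition family with transition times
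\[
t^-=\frac1{2(1+\gamma)},\qquad t^+=\frac1{2(1-\gamma)},
\]
whose transition points are the fixed points over all interior vertices of $\De$. At $t=\frac12$, any two interior vertices on a common vertical line give a double pinched torus.
\end{theorem}

For the octagon these are the transition times of \cite{DH}, whose parameter equals $\gamma/24$. Every number of focus-focus points occurs in Theorem \ref{thm:family}, and the hypothesis on the slopes is necessary (Remark \ref{rem:sharp}).

Several ingredients come from earlier work. With $z_e$ in place of $|z_e|^2z_e$, the equations \eqref{eq:trinomial} are the trinomial relations in Cox rings of $\C^*$-surfaces, see Hausen \& S\"u\ss\ \cite{HS}. Lagrangian fibrations on hypersurfaces $uv=P(z)$ go back to Gross \cite{Gross}; see also Auroux \cite{Aur} and the pseudotoric structures of Tyurin \cite{Tyu}. Our non-holomorphic modification keeps the submanifold symplectic and makes the system toric up to second order at its elliptic points. The interpolation with $\re Z$ is that of \cite{LP1,DH}, and Mura's Hamiltonian is $\re Z$. What we add in Theorem \ref{thm:family} is the factor $D^{-1/2}$, which makes the reduced spheres convex by an inequality of Marcus \& Lopes \cite{ML} type.

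The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{sec:manifold} shows that $M$ is a symplectic manifold and describes its orbit space.
\item Section \ref{sec:types} determines the singular points and their types.
\item Section \ref{sec:polygon} computes the marked polygon and proves Theorem \ref{thm:polygon} and Corollary \ref{cor:pinched}.
\item Sections \ref{sec:taylor} and \ref{sec:family} prove Theorems \ref{thm:taylor} and \ref{thm:family}.
\end{itemize}

Two things are not given in closed form. To attain prescribed heights $y_\nu$ exactly, one solves $s$ real equations, whose solution we locate up to an explicit error. The coefficients of $H_n$ are determined recursively by integrals over the focus-focus fibres. We do not treat noncompact systems.

\section{{\bf Definitions, conventions, and known results}}

\subsection{Nondegenerate singular points}
We equip $\C^d$ with $\om_0=\sum dx_k\wedge dy_k$ and use the usual notion of nondegeneracy \cite{BF}. It depends only on the $2$-jet of $F$ and is unchanged by local diffeomorphisms of the target. Where the action of $J$ is free, a point is singular precisely if it is critical for the reduced Hamiltonian, and elliptic-regular precisely if in addition the reduced Hessian is definite \cite{LP1}. We also use three standard criteria.

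\begin{lemma}\label{lem:criteria}
Let $p$ be a singular point of an integrable system $F=(J,H)$.
\begin{enumerate}
\item Let $p$ have rank one. Suppose that $\ell\circ F$ is critical at $p$ for some function $\ell$ with $d\ell\ne0$, and that its Hessian is semidefinite with a symplectic plane as kernel. Then $p$ is elliptic-regular.
\item If $p$ has rank zero and the Hessians of $J$ and $H$ are linearly independent and have a definite linear combination, then $p$ is elliptic-elliptic.
\item Let $J$ have quadratic part $J_2=\frac12(|u|^2-|v|^2)$ on $(T_pM,\om)=(\C^2,\om_0)$. Then $p$ has rank zero and $H$ has quadratic part
\[
\kappa_0J_2+\tfrac12\kappa(|u|^2+|v|^2)+\re(\kappa'uv),\qquad\kappa_0,\kappa\in\R,\ \kappa'\in\C.
\]
The point is focus-focus if $|\kappa|<|\kappa'|$, elliptic-elliptic if $|\kappa|>|\kappa'|$, and degenerate otherwise. The first case occurs precisely if this form takes both signs on $\{J_2=0\}$.
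\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tangent line $\Lambda$ of the orbit lies in the kernel. So $\Lambda^\perp/\Lambda$ is identified with the symplectic complement of the kernel, where the Hessian is definite.

(2) The linearised flows commute and preserve a definite form. They therefore span a maximal abelian subalgebra of a copy of $\mathfrak u(2)$.

(3) There is no nonzero invariant linear form, and the invariant quadratic forms are those listed. The Hamiltonian matrix of the last two terms has square $(|\kappa'|^2-\kappa^2)\,\mathrm{Id}$, while $J_2$ acts on $(u,\bar v)$ as multiplication by $\pm i$. The types follow from the eigenvalues. On $|u|=|v|$ the form equals $|u|^2\bigl(\kappa+|\kappa'|\cos\arg(\kappa'uv)\bigr)$.
\end{proof}

\subsection{Marked semitoric polygons}
Recall that a vertex is \emph{Delzant} if the primitive normals of its two edges form a basis of $\Z^2$.

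\begin{definition}\label{def:polygon}
A \emph{marked semitoric polygon} is a compact convex polygon $\De$ with rational slopes, together with a list of interior points $(j_\nu,y_\nu)$, such that, in the notation of the introduction,
\begin{enumerate}
\item the vertices of $\De$ on the graph of $\varphi_-$ and those over $j_\pm$ are Delzant;
\item $\hat\varphi$ is concave, and the vertices of its graph over $]j_-,j_+[$ are Delzant.
\end{enumerate}
\end{definition}

This is the usual definition with all cuts directed upwards. Condition (2) says that the upper vertices of $\De$ are Delzant, fake or hidden Delzant.

We use the following facts from \cite{VN,PPT}; see also \cite{LP2}. A compact semitoric system has connected fibres. There is a homeomorphism $(j,I)$ of $F(M)$ onto a polygon $\De$, with $I$ increasing in the second variable, which gives action coordinates in the interior away from the vertical half-lines going up from the focus-focus values. The function $I$ is unique up to adding an element of $\Z j+\R$. Marking the image of each focus-focus point makes $\De$ a marked semitoric polygon. A system without focus-focus points is of \emph{toric type}, that is, toric after a diffeomorphism of $F(M)$.

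\subsection{Taylor series and classification}\label{sec:labels}
Let $c=(j_0,h_0)$ be a focus-focus value. The focus-focus points $p_\nu$ over $c$ are cyclically ordered by the flow of $H$. For each of them, Eliasson's theorem gives a germ $E_\nu=(j-j_0,q_\nu)$ at $c$, with $q_\nu$ having positive derivative in the second variable, such that $E_\nu\circ F$ is the standard focus-focus model in Darboux coordinates at $p_\nu$.

The Taylor polynomial of degree $n$ of $E_\nu^{-1}$ is the Birkhoff normal form of $F$ to order $2n$. By uniqueness of this normal form, we have:
\begin{equation}\label{eq:birkhoff}
\text{for fixed $\om$ and $J$, the $n$-jet of $E_\nu$ depends only on the $2n$-jet of $H$ at $p_\nu$.}
\end{equation}

Let $\mcK(x_1,x_2):=-\im(x\log x-x)$, where $x=x_1+ix_2$ and the logarithm is cut along the positive imaginary axis. By \cite[Section 2]{PPT}, the function
\[
S:=2\pi I-\sum_{F(p_\nu)=c}\mcK\circ E_\nu+\Lambda_c(j)
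\]
extends smoothly to a neighbourhood of $c$. Here $\Lambda_c$ is a piecewise linear function that depends only on the marked polygon. The \emph{Taylor series invariants} at $c$ are the Taylor series of $S\circ E_\nu^{-1}$ and of $q_{\nu'}\circ E_\nu^{-1}$. The twisting index is determined by the coefficient of $x_1$ in the former \cite{PPT,AHP}.

\begin{theorem}[Palmer \& Pelayo \& Tang \cite{PPT}]\label{thm:PPT}
Suppose that two semitoric systems have the same marked polygon and, up to cyclic renumbering, the same Taylor series invariants at each focus-focus value. Then they are isomorphic: a symplectomorphism pulls one momentum map back to $(J,f(J,H))$, where $(J,H)$ is the other one and $\del f/\del H>0$.
\end{theorem}

\subsection{Semitoric transition families}
Following \cite{LP1,DH}, a smooth family of integrable systems $(J,H_t)_{0\le t\le1}$ is a \emph{semitoric transition family} with times $t^-<t^+$ and a given set of transition points if the following hold. The system is semitoric for $t\neq t^\pm$. The transition points are focus-focus for $t^-<t<t^+$ and elliptic-elliptic for $t\notin[t^-,t^+]$. At $t^\pm$ they are the only degenerate points. A transition point that minimises $H_0$ on its level of $J$ maximises $H_1$ there, and vice versa.

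\section{{\bf The symplectic manifold associated to a marked polygon}}\label{sec:manifold}

Throughout Sections \ref{sec:manifold} to \ref{sec:taylor}, we assume the hypotheses of Theorem \ref{thm:polygon}.

\subsection{The torus $N$ and the circle action}
Write $j,h$ for the values of $J,H$, and set
\[
\rho_\nu:=\tfrac12|u_\nu|^2,\qquad r_\nu:=\tfrac12(|u_\nu|^2+|v_\nu|^2),\qquad\hat h:=h+\textstyle\sum_\nu\rho_\nu .
\]
By \eqref{eq:linear}, half the squared modulus of each coordinate is an affine function of $(j,h,\rho)\in\R^{s+2}$. We call its gradient the \emph{normal} of the coordinate. These functions are all nonnegative precisely if $j\in[j_-,j_+]$ and the $s+2$ numbers
\begin{equation}\label{eq:slack}
h-\varphi_-(j),\qquad\hat\varphi(j)-\hat h,\qquad\rho_\nu-(j-j_\nu)_+
\end{equation}
are nonnegative. The numbers \eqref{eq:slack} add up to $\varphi_+(j)-\varphi_-(j)$, so $\widetilde M$ is compact. They vanish precisely when $A$, $B$, $u_\nu v_\nu$ vanish, respectively.

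The normals define a surjective homomorphism $\T^d\to\T^{s+2}$, and $N$ is its kernel. Where no coordinate vanishes, consider the angles
\[
\chi:=\sum_em_e\arg z_e-\sum_\nu\arg v_\nu,\qquad\theta:=\arg(A/B),\qquad\psi_\nu:=\arg(u_\nu v_\nu/B).
\]
On the set \eqref{eq:linear} we then have
\begin{equation}\label{eq:omega}
\om_0=dj\wedge d\chi+dh\wedge d\theta+\sum_\nu d\rho_\nu\wedge d\psi_\nu .
\end{equation}
The group $N$ consists of the elements of $\T^d$ that preserve all these angles, and the flow of $J$ moves only $\chi$, at unit speed. Together they generate the group $\widetilde N$ of all elements that multiply $A,B,u_1v_1,\dots,u_sv_s$ by one common phase. This group preserves \eqref{eq:trinomial}. Hence $\widetilde N/N=\mbS^1$ acts on $M$.

\subsection{Smoothness}
The quotient of the set \eqref{eq:linear} by $N$ may be singular. The next lemma shows that $M$ avoids the singularities.

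\begin{lemma}\label{lem:free}
At each point of $\widetilde M$, one of the following holds.
\begin{enumerate}
\item At most one of $A,B,u_1v_1,\dots,u_sv_s$ vanishes, and at most two coordinates vanish. If two do, they are $z_e,z_f$ for adjacent edges, or $u_\nu,v_\nu$, or $z_e$ with $e\in\mcE_0$ and one of $u_\nu,v_\nu$.
\item The polygon $\De$ has a single point over $j\in\{j_-,j_+\}$. The vanishing coordinates are $z_e,z_f$ for the lower and upper edge ending over $j$, and all $u_\nu$ (if $j=j_-$) or all $v_\nu$ (if $j=j_+$).
\end{enumerate}
The group $N$ acts freely on $\widetilde M$.
\end{lemma}

\begin{proof}
By \eqref{eq:trinomial}, the quantities $A,B,u_\nu v_\nu$ are pairwise independent linear forms in $(A,B)$. If two vanish, then all do. Then all numbers \eqref{eq:slack} vanish, so $\varphi_+(j)=\varphi_-(j)$, which is case (2). Otherwise we are in case (1), because two factors of $A$, of $B$ or of $u_\nu v_\nu$ can vanish together only if $j_-<j<j_+$.

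The stabiliser in $N$ is trivial if the normals of the vanishing coordinates are part of a basis of $\Z^{s+2}$. These normals are
\[
(m_e,k_e,0,\dots,0),\quad(m_e,-k_e,-k_e,\dots,-k_e),\quad(\pm1,0,\dots,0),\quad\mathbf e_\nu,\quad\mathbf e_\nu-(1,0,\dots,0)
\]
for lower, upper and vertical edges, for $u_\nu$ and for $v_\nu$; here $\mathbf e_\nu$ is the gradient of $\rho_\nu$. In case (1) the claim follows directly from Definition \ref{def:polygon}. In case (2), add $k_f$ times the normals of all $u_\nu$, or of all $v_\nu$, to the normal of the upper edge $f$. This gives $(m_f,-k_f,0,\dots,0)$ or $(m_f-sk_f,-k_f,0,\dots,0)$, which is the normal of the upper edge of $\De$ at the vertex over $j$. That vertex is Delzant.
\end{proof}

\begin{proposition}\label{prop:smooth}
$M$ is a compact symplectic $4$-manifold, and $J$ generates the circle action. If $z_e$ vanishes at $p$, then the $z_e$-plane embeds symplectically into $T_pM$. The same holds for the $(u_\nu,v_\nu)$-space if $u_\nu=v_\nu=0$ at $p$.
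\end{proposition}

\begin{proof}
Let $\Psi:=(u_\nu v_\nu-\alpha_\nu A+\beta_\nu B)_\nu:\C^d\to\C^s$ and $p\in\widetilde M$. On each $z_e$-plane with $z_e(p)\ne0$, take the complex structure pulled back by the orientation preserving local diffeomorphism $z\mapsto|z|^2z$. On all other coordinate planes take the standard one. This complex structure on $T_p\C^d$ is compatible with $\om_0$. The differential $dA_p$ is complex linear for it: this is clear if $A(p)\ne0$, and otherwise $dA_p=0$. The same applies to $B$. So $d\Psi_p$ is complex linear.

If $(u_\nu,v_\nu)\ne0$ for all $\nu$, then $d\Psi_p$ is clearly onto. Otherwise $j=j_\nu$ for some $\nu$ and we are in case (1) of Lemma \ref{lem:free}. Then $(u_\nu,v_\nu)=0$ for only one $\nu$, and $AB\neq0$. Thus $d(\alpha_\nu A-\beta_\nu B)\ne0$, and $d\Psi_p$ is again onto.

Hence, near $\widetilde M$, the set $\Psi^{-1}(0)$ is an $\widetilde N$-invariant symplectic submanifold of dimension $2(d-s)$. Its reduction by the free action of $N$, which has dimension $d-s-2$, is $M$. The subspaces in the last two assertions lie in the kernel of $d\Psi_p$ and in the kernel of the differential of the momentum map of $N$. They therefore map symplectically to $T_pM$.
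\end{proof}

\subsection{Coordinates on the orbit space}
Put $R(x,w):=\frac12\bigl(x+\sqrt{x^2+|w|^2}\bigr)$. On $\widetilde M$ we have $|A|=a(j,h)$, $|B|=b(j,\hat h)$ and $\rho_\nu=R(j-j_\nu,u_\nu v_\nu)$. Consequently
\begin{equation}\label{eq:hhat}
\hat h=h+\sum_\nu R(j-j_\nu,w_\nu),\qquad w_\nu:=\alpha_\nu\,a(j,h)\,e^{i\theta}-\beta_\nu\,b(j,\hat h),
\end{equation}
and $\psi_\nu=\arg w_\nu$, $r_\nu^2=(j-j_\nu)^2+|w_\nu|^2$. The functions $a$ and $b$ are $C^1$, and we extend $b$ by zero above the graph of $\hat\varphi$. Define
\begin{gather*}
\hat h_0(j,h):=h+\sum_\nu R\bigl(j-j_\nu,\alpha_\nu a(j,h)\bigr),\qquad P:=\{(j,h)\in\De\mid\hat h_0(j,h)\le\hat\varphi(j)\},\\
\Sigma:=\{AB=0\}\subset M,\qquad\theta_\nu:=\arg(\beta_\nu/\alpha_\nu).
\end{gather*}
The function $\hat h_0$ is strictly increasing in $h$ and equals $\varphi_-+\sigma$ at $h=\varphi_-$. So $P$ is the region between $\varphi_-$ and a continuous function, which exceeds $\varphi_-$ exactly where $\varphi_+$ does.

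\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item Equation \eqref{eq:hhat} defines $\hat h$, and hence $w_\nu$ and $\rho_\nu$, as Lipschitz functions of $(j,h,\theta)\in\De\times\mbS^1$.
\item The map $(J,H,\theta)$ identifies $M/\mbS^1$ with $P\times\mbS^1$, with the circles over the lower and upper boundary of $P$ collapsed. The collapsed part is $\Sigma/\mbS^1$. In particular, $M$ is connected and the action is effective.
\item For each $\nu$ there is exactly one point $p_\nu\in M$ with $u_\nu=v_\nu=0$. It lies outside $\Sigma$ and has $j=j_\nu$ and $\theta=\theta_\nu$.
\item Through each point outside $\Sigma\cup\{p_1,\dots,p_s\}$, the map $(J,H,\theta)$ has a smooth local section if $j_-<j<j_+$. If $j=j_\pm$, it has one in the variables $(h,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $R$ is nonnegative and $\frac12$-Lipschitz in $w$. So the right side of \eqref{eq:hhat} is a contraction in $\hat h\in[h,\infty[$ with constant $\frac12L\sum|\beta_\nu|\le\frac12$. It is also Lipschitz in the other variables.

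(2) The left side of \eqref{eq:hhat} minus the right side increases with $\hat h$, and it equals $\hat\varphi-\hat h_0$ at $\hat h=\hat\varphi$. So the solution satisfies $\hat h\le\hat\varphi$ precisely over $P$, with equality precisely on the upper boundary. Given such a solution, choose coordinates with the moduli prescribed by \eqref{eq:linear} and with $A=ae^{i\theta}$, $B=b$, $u_\nu v_\nu=w_\nu$. This gives a point of $\widetilde M$. Two points with the same moduli differ by an element of $\widetilde N$ precisely if their pairs $(A,B)$ differ by a phase. This means that $AB=0$ or that they have the same $\theta$. The action is effective because it shifts $\chi$ at unit speed where no coordinate vanishes.

(3) The conditions are $j=j_\nu$, $\theta=\theta_\nu$ and $(a,b)=t(|\beta_\nu|,|\alpha_\nu|)$ for some $t>0$. As $t$ grows, $h$ increases, $\hat h$ decreases, and each $|w_{\nu'}|$ is a constant multiple of $t$. So $\hat h-h-\sum R$ decreases strictly from $\varphi_+(j_\nu)-\varphi_-(j_\nu)>0$ to $-\infty$, and has exactly one zero. The corresponding orbit is a fixed point.

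(4) Here $a,b>0$ and all $r_\nu>0$, so $\hat h$ is smooth by the implicit function theorem. Take all $z_e$ real and nonnegative, and multiply one lower coordinate $z_e$ by $e^{i\theta/k_e}$. For each $\nu$, take a nonvanishing one of $u_\nu,v_\nu$ to be positive and determine the other from $u_\nu v_\nu=w_\nu$. Finally, translate this section by the circle action.
\end{proof}

\section{{\bf The singular points and their types}}\label{sec:types}

With a view to Theorem \ref{thm:taylor}, we treat a class of Hamiltonians that contains $H$. Invariant functions are regarded as functions of $(j,h,\theta)$, and $\del_h$ refers to these coordinates.

\begin{definition}
A smooth $\mbS^1$-invariant function $G:M\to\R$ is \emph{admissible} if $G-H$ vanishes to order at least three along $\Sigma$, if $G$ is Lipschitz in $(j,h,\theta)$, and if $\del_hG$ has a positive lower bound outside $\Sigma\cup\{p_1,\dots,p_s\}$.
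\end{definition}

\begin{proposition}\label{prop:semitoric}
If $G$ is admissible, then $(J,G)$ is a semitoric system with image $P$, and its focus-focus points are $p_1,\dots,p_s$.
\end{proposition}

\begin{proof}
Invariance gives $\{J,G\}=0$. The image is $P$, since $G$ increases with $h$ and equals $H$ on $\Sigma$.

\emph{Case 1: no $z_e$ vanishes and $p\ne p_\nu$ for all $\nu$.} By Lemma \ref{lem:orbit}(4) and $\del_hG>0$, the point $p$ is regular.

\emph{Case 2: $p=p_\nu$.} By Proposition \ref{prop:smooth}, $(u_\nu,v_\nu)$ are local coordinates at $p_\nu$ in which $\om$ is standard on $T_pM$. Let $h_\nu:=H(p_\nu)$. Over the segment $j=j_\nu$, $\theta=\theta_\nu$, Lemma \ref{lem:orbit}(1) gives
\[
|u_\nu|^2=|v_\nu|^2=|w_\nu|\le C|h-h_\nu|.
\]
There $G-G(p_\nu)$ has the sign of $h-h_\nu$, and its modulus is at least a positive multiple of $|h-h_\nu|$, hence of $|u_\nu|^2$. So the Hessian of $G$ takes both signs on the cone $|u_\nu|=|v_\nu|$. By Lemma \ref{lem:criteria}(3), the point is focus-focus.

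\emph{Case 3: one or two of the $z_e$ vanish.} For each such edge put $\tilde\ell_e:=\ell_e$ if $e\notin\mcE_+$, and $\tilde\ell_e(j,h):=\ell_e(j,\hat h_0(j,h))$ if $e\in\mcE_+$. In the latter case $\hat h_0$ is smooth near $F(p)$, because $a^2$ is a polynomial and either $a>0$ or $j=j_\pm$. Moreover $\del_h\hat h_0\ge1$ at $F(p)$, and \eqref{eq:hhat} gives $\hat h-\hat h_0=O(b)=O(|z_e|^3)$. In all cases, therefore,
\begin{equation}\label{eq:toricjet}
\tilde\ell_e(J,G)=\tfrac12|z_e|^2+\text{terms of order at least three at $p$}.
\end{equation}

Suppose that $z_e$ and $z_f$ both vanish. Then $d\tilde\ell_e$ and $d\tilde\ell_f$ are independent at $F(p)$. In case (1) of Lemma \ref{lem:free} this follows from $\del_h\hat h_0\geq1$. In case (2) we have $d\hat h_0=dh+\sigma'(j)\,dj$, so they are the normals of $\De$ at its vertex. By \eqref{eq:toricjet} and Proposition \ref{prop:smooth}, the point is elliptic-elliptic.

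Suppose that $z_e$ is the only vanishing edge coordinate. If $e$ is vertical, then $p\notin\Sigma$ and $dG\ne0$ by Lemma \ref{lem:orbit}(4). Otherwise exactly one of $A,B$ vanishes, so no $u_\nu,v_\nu$ does. Since the normal of $z_e$ is not a multiple of $(1,0,\dots,0)$, the point is not fixed by the circle, and $dJ\ne0$. In both cases the rank is one. The Hessian in \eqref{eq:toricjet} is semidefinite, and its kernel is the symplectic complement of the $z_e$-plane. So $p$ is elliptic-regular by Lemma \ref{lem:criteria}(1).
\end{proof}

\section{{\bf The marked polygon of the system}}\label{sec:polygon}

\subsection{The action variable}
Fix $j\in\,]j_-,j_+[$. By \eqref{eq:omega}, the reduced symplectic form away from $\Sigma$ and the points $p_\nu$ is
\begin{equation}\label{eq:delta}
\delta\,dh\wedge d\theta:=dh\wedge d\theta+\sum_\nu\frac{d\re w_\nu\wedge d\im w_\nu}{2r_\nu}.
\end{equation}
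The function $\delta$ is continuous and nowhere zero there. It is bounded by $C(1+\sum1/r_\nu)$ because the $w_\nu$ are Lipschitz. The form \eqref{eq:delta} has the primitive
\[
\varpi_j:=h\,d\theta+\sum_\nu\bigl(\rho_\nu-(j-j_\nu)_+\bigr)d\psi_\nu=h\,d\theta+\sum_\nu\frac{\im(\overline{w_\nu}\,dw_\nu)}{2(r_\nu+|j-j_\nu|)}.
\]
This primitive is bounded, and it is smooth except at the points $p_\nu$. For admissible $G$ and $(j,\xi)$ in the interior of $P$, the level $\{J=j,\ G=\xi\}$ projects to a Lipschitz graph over the $\theta$-circle. Set
\begin{equation}\label{eq:action}
I_G(j,\xi):=\frac1{2\pi}\oint_{G=\xi}\varpi_j .
\end{equation}
The integrand is bounded, and it depends continuously on $(j,\xi)$ for $\theta\notin\{\theta_1,\dots,\theta_s\}$. So $I_G$ is continuous.

\begin{proposition}\label{prop:action}
For admissible $G$, the map $(j,I_G)$ is a polygon map of $(J,G)$, and the polygon is $\De$. Moreover, $\delta>0$ and
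\begin{equation}\label{eq:estimate}
|I_H(j,h)-h|\le a(j,h)\sum_\nu|\alpha_\nu| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate.} On a circle $h=\mathrm{const}$, equation \eqref{eq:hhat} gives $|\del_\theta\hat h|\le\frac12\sum|\del_\theta w_\nu|$ and
\[
\sum_\nu|\del_\theta w_\nu|\le a\sum_\nu|\alpha_\nu|+|\del_\theta\hat h|.
\]
Thus $\sum|\del_\theta w_\nu|\le2a\sum|\alpha_\nu|$. The $\nu$-th summand of $\varpi_j$ is bounded by $\frac12|dw_\nu|$, and \eqref{eq:estimate} follows.

\emph{Step 2: boundary values.} Let $j\notin\{j_1,\dots,j_s\}$. By \eqref{eq:estimate}, $I_H$ tends to $\varphi_-(j)$ at the lower boundary of $P$. At the upper boundary, $b$ and $\del_yb$ tend to zero, so $w_\nu$ tends to $\alpha_\nu ae^{i\theta}$ in $C^1(\mbS^1)$. Hence $I_H$ tends to $\hat\varphi(j)-\sigma(j)=\varphi_+(j)$. By Stokes' theorem the integral of \eqref{eq:delta} is $2\pi(\varphi_+-\varphi_-)>0$. As the domain of $\delta$ in the variables $(j,h,\theta)$ is connected, $\delta>0$ everywhere. Again by Stokes' theorem, $2\pi(I_G(j,\xi)-\varphi_-(j))$ is the reduced area of $\{G\le\xi\}$. In particular $I_G$ has the same boundary values as $I_H$.

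\emph{Step 3: comparison with the polygon map.} Over a thin connected open strip along the lower boundary of $P$, we have $0<|\alpha_\nu|a<|\beta_\nu|b$ for all $\nu$. There no coordinate vanishes, $(\chi,\theta)$ are coordinates on each fibre, and the $\psi_\nu$ have winding number zero. The periods of the primitive $j\,d\chi+h\,d\theta+\sum\rho_\nu\,d\psi_\nu$ of $\om$ along the two coordinate circles are therefore $2\pi j$ and $2\pi I_G$. So $(j,I_G)$ are action coordinates on the strip, and we may normalise the polygon map $(j,I)$ so that $I=I_G$ there. Along each vertical line with $j\notin\{j_1,\dots,j_s\}$, both $I$ and $I_G$ grow by the reduced area divided by $2\pi$. They thus agree on these lines, and everywhere by continuity. By Step 2 the image is $\De$.
\end{proof}

\subsection{The heights}
Let $s\geq1$, and let $a_*$ and $b_*$ be the maxima of $a$ on $\De$ and of $b$ on $\hat\De$.

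\begin{proposition}\label{prop:heights}
Let $\varepsilon>0$ satisfy $s\varepsilon a_*L\le1$ and
\[
\varepsilon':=2s\varepsilon a_*b_*<\min_\nu\,\min\{y_\nu-\varphi_-(j_\nu),\ \varphi_+(j_\nu)-y_\nu\}.
\]
Then there are $\eta_\nu\in[y_\nu-\varepsilon',y_\nu+\varepsilon']$ such that the coefficients
\[
\alpha_\nu=\varepsilon\,e^{-2\pi i\nu/s}\,b\bigl(j_\nu,\eta_\nu+\sigma(j_\nu)\bigr),\qquad\beta_\nu=\varepsilon\,a(j_\nu,\eta_\nu)
\]
satisfy the hypotheses of Theorem \ref{thm:polygon} and give $I_H(F(p_\nu))=y_\nu$ for all $\nu$.
\end{proposition}

\begin{proof}
The hypotheses hold for every $\eta$ in the cube $\prod[y_\nu-\varepsilon',y_\nu+\varepsilon']$. Let $h_\nu:=H(p_\nu)$, and write $\hat h(p_\nu)=h_\nu+\sigma(j_\nu)+\tau_\nu$. Then $0\le\tau_\nu\le\frac12\sum_{\nu'}|w_{\nu'}|\le\varepsilon'/2$. The equation $w_\nu(p_\nu)=0$ reads
\[
\frac{a(j_\nu,h_\nu)}{b(j_\nu,h_\nu+\tau_\nu+\sigma(j_\nu))}=\frac{a(j_\nu,\eta_\nu)}{b(j_\nu,\eta_\nu+\sigma(j_\nu))}.
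\]
Since $a$ increases and $b$ decreases strictly in the second variable, it forces $h_\nu\le\eta_\nu\le h_\nu+\tau_\nu$. Together with \eqref{eq:estimate}, this shows that $Y_\nu(\eta):=I_H(j_\nu,h_\nu)$ satisfies $|Y_\nu(\eta)-\eta_\nu|\le\varepsilon'$.

The number $h_\nu$ is continuous in $\eta$, by the monotone equation in the proof of Lemma \ref{lem:orbit}(3). So $Y$ is continuous, by dominated convergence in \eqref{eq:action}. The map $\eta\mapsto y+\eta-Y(\eta)$ sends the cube to itself. By Brouwer's theorem it has a fixed point, and there $Y(\eta)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
The manifold is provided by Proposition \ref{prop:smooth} and Lemma \ref{lem:orbit}. Since $H$ is admissible, the remaining assertions are Propositions \ref{prop:semitoric}, \ref{prop:action} and \ref{prop:heights}. As $I_H(j,\cdot)$ is strictly increasing, two points $p_\nu$ lie in the same fibre precisely if their marked points coincide.
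\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinched}]
Apply Theorem \ref{thm:polygon} with $j_\pm=\pm1$, $\varphi_-=0$, $\hat\varphi=s+1$ and all $j_\nu=0$. Here $L=3\sqrt{2s+2}$, $\alpha_\nu=\varepsilon\zeta^\nu$ and $\beta_\nu=\varepsilon$. Multiplying $z_1$ by $\zeta$ and cyclically shifting the pairs $(u_\nu,v_\nu)$ preserves $\widetilde M$ and $F$, and permutes the $p_\nu$ transitively. So they lie in one fibre.
\end{proof}

\section{{\bf The twisting index and the Taylor series}}\label{sec:taylor}

Choose the coefficients as in Proposition \ref{prop:heights}. Call an admissible function $G$ \emph{pinned} if it equals $H$ on all focus-focus fibres of $F$. Then $(J,G)$ has the same focus-focus values and fibres as $F$, and by \eqref{eq:action} the same marked polygon. Near the fibre over such a value $c$, the quantities $|(J,G)-c|$ and $|F-c|$ are comparable. The \emph{germs of $G$ at $c$} are the germs $E_\nu$ and $S$ of Section \ref{sec:labels} for the system $(J,G)$, formed with $I=I_G$. We use coordinates $(x_1,x_2)$ centred at $c=(j_0,h_0)$.

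If $G$ and $G'$ are pinned, then so is $G_\lambda:=G+\lambda(G'-G)$ for $0\le\lambda\le1$. Differentiating the area of $\{G_\lambda\le\xi\}$ gives, for $j\notin\{j_1,\dots,j_s\}$,
\begin{equation}\label{eq:variation}
2\pi(I_{G'}-I_G)(j,\xi)=-\int_0^1\oint_{G_\lambda=\xi}(G'-G)\,\frac{\delta\,d\theta}{\del_hG_\lambda}\,d\lambda .
\end{equation}

\subsection{Perturbations of high order}

\begin{lemma}\label{lem:high}
Let $G,G'$ be pinned and $n\ge0$. If $G'-G=O(|F-c|^{n+1})$ near $F^{-1}(c)$, then the germs of $G$ and $G'$ at $c$ agree up to degree $n$.
\end{lemma}

\begin{proof}
The map $F-c$ vanishes to second order at each $p_\nu$ over $c$. So the claim for $E_\nu$ follows from \eqref{eq:birkhoff}.

Evaluate \eqref{eq:variation} at $c+t(x_1,x_2)$, with $x_1\ne0$ fixed and $t\downarrow0$. On the curves of integration we have $|F-c|=O(t)$, and $a,b$ are bounded away from zero. Hence each $r_\nu$ is at least a positive multiple of $t+|\theta-\theta_\nu|$, and $\oint\delta\,d\theta=O(|\log t|)$. Therefore $I_{G'}-I_G=O(t^{n+1}|\log t|)$.

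Since $\del_{x_2}\mcK=-\log|x|$, we also have $\mcK\circ E'_\nu-\mcK\circ E_\nu=O(t^{n+1}|\log t|)$. So the smooth function $S'-S$ is $o(t^n)$ along all these rays. Its Taylor polynomial of degree $n$ must vanish.
\end{proof}

\subsection{Changing one coefficient}
Let $G$ be a pinned polynomial in $J,H,\rho_1,\dots,\rho_s$. Choose $\varrho$ larger than $|J-j_0|$ and $|G-h_0|$ on $M$. For a large integer $q$, define the polynomial
\[
\langle x\rangle:=\int_0^x(1-t^2/\varrho^2)^q\,dt .
\]
On $[-\varrho,\varrho]$ it satisfies $0\le\langle x\rangle'\le1$ and $\langle x\rangle=x+O(x^3)$. Its derivative of order $k\ge0$ is $O(q^{(k-1)/2})$ as $q\to\infty$, because $|t|^m(1-t^2)^q=O(q^{-m/2})$ on $[-1,1]$.

Let $n=k+l\ge1$, and put
\[
g_*:=|AB|^2\prod_{c'\ne c}|(J,G)-c'|^{2n},
\]
where $c'$ runs over the other focus-focus values. This is a polynomial in $J,H,\rho$ that is positive on $F^{-1}(c)$. Let $f$ be a polynomial multiple of $g_*$, with $f>-1$ on $M$ if $(k,l)=(0,1)$. Set
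\begin{equation}\label{eq:correction}
G':=G+\langle J-j_0\rangle^k\,\langle G-h_0\rangle^l\,f .
\end{equation}
On the circle $\{j=j_0,\ h=h_0\}$ we write $d\tau:=\delta\,d\theta/\del_hG$. This is the time element of the reduced flow of $G$. The flow needs infinite time to reach a fixed point, so $\oint d\tau=\infty$.

\begin{lemma}\label{lem:step}
For large $q$, the polynomial $G'$ is pinned. Its germs agree with those of $G$ up to degree $n-1$ at $c$, and up to degree $n$ at all $c'\ne c$. In degree $n$ at $c$, the following holds.
\begin{enumerate}
\item In $q_\nu$, only the coefficient of $x_1^kx_2^l$ changes. It is divided by $1+f(p_\nu)$ if $(k,l)=(0,1)$. Otherwise it changes by $-f(p_\nu)\,\del_{x_2}q_\nu(c)$.
\item If $f$ is divisible by $r_1\cdots r_s$, then in $S$ only the coefficient of $x_1^kx_2^l$ changes. The change is $\oint\bigl(\frac1{1+f}-1\bigr)d\tau$ if $(k,l)=(0,1)$, and $-\oint f\,d\tau$ otherwise.
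\end{enumerate}
\end{lemma}

\begin{proof}
Polynomials in $J,H,\rho$ are Lipschitz in $(j,h,\theta)$ by Lemma \ref{lem:orbit}(1). The correction vanishes on the focus-focus fibres, and to order at least six along $\Sigma$. If $(k,l)\ne(0,1)$, then $\del_hG'=\del_hG+O(q^{-1/2})$. If $(k,l)=(0,1)$, then
\[
\del_hG'=\bigl(1+\langle G-h_0\rangle'f\bigr)\del_hG+O(q^{-1/2}),
\]
and the bracket is at least $\min(1,1+\min f)>0$. So $G'$ is pinned for large $q$. The second assertion follows from Lemma \ref{lem:high}, since $2n\ge n+1$.

(1) The invariant function $f$ has no linear terms at $p_\nu$. Thus $G'$ has the same $2n$-jet there as $G+f(p_\nu)(J-j_0)^k(G-h_0)^l$. By \eqref{eq:birkhoff}, the germs $q'_\nu(x_1,x_2+f(p_\nu)x_1^kx_2^l)$ and $q_\nu(x_1,x_2)$ agree up to degree $n$. This gives (1).

(2) By (1), the $E_\nu$ do not change up to degree $n$. As in Lemma \ref{lem:high}, the terms $\mcK\circ E_\nu$ contribute $o(t^n)$ to $S'-S$ along a ray $c+t(x_1,x_2)$ with $x_1\ne0$. Divide \eqref{eq:variation} by $t^n$. The integrand is then bounded, because $f\delta$ is bounded, so we may pass to the limit under the integral.

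If $(k,l)\neq(0,1)$, then $(G'-G)/t^n\to x_1^kx_2^lf$ and $\del_hG_\lambda\to\del_hG$ for almost every $\theta$. The limit is $-x_1^kx_2^l\oint f\,d\tau$. If $(k,l)=(0,1)$, then $(G-h_0)/t\to x_2/(1+\lambda f)$ and $\del_hG_\lambda\to(1+\lambda f)\del_hG$. The limit is
\[
-x_2\oint\int_0^1\frac{f\,d\lambda}{(1+\lambda f)^2}\,d\tau=x_2\oint\Bigl(\frac1{1+f}-1\Bigr)d\tau .\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:taylor}}
For $s=0$ take $H_n=H$. Otherwise, match the focus-focus values of $F^*$ and $F$ by their marked points, and match the focus-focus points in each fibre so as to respect the cyclic order. After vertical translations, the germs $E^*_\nu,S^*$ of $F^*$ become germs at the values $c$ of $F$. They agree with the germs of $H_0:=H$ in degree zero.

\emph{Step 1: the induction.} Suppose that the germs of the pinned polynomial $H_{n-1}$ agree with those of $F^*$ up to degree $n-1$. We treat the values $c$ one after another by corrections \eqref{eq:correction} with $k+l=n$, each applied to the function obtained so far. In each correction, $g$ is a polynomial to be specified, scaled so that $0\le g\le\frac12$ on $M$, and
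\[
f=\kappa g\quad(\kappa\in\R)\ \text{ if }(k,l)\ne(0,1),\qquad
f=(1-g)^m(1+\kappa g)-1\quad(m\in\Z_{\ge0},\ \kappa\ge0)\ \text{ otherwise}.
\]

First, for each $p_\nu$ over $c$, let $g$ be a positive multiple of $g_*\prod_{\nu'\ne\nu}r_{\nu'}$. Then $f$ vanishes at the other focus-focus points. The value $f(p_\nu)$ can be any real number in the first case, and any number greater than $-1$ in the second. By Lemma \ref{lem:step}(1), we can make all terms of degree $n$ of $E_\nu$ equal to those of $E^*_\nu$.

Next let $g$ be a positive multiple of $g_*r_1\cdots r_s$. These corrections leave the $E_\nu$ unchanged up to degree $n$. Since $0<\oint g\,d\tau<\infty$, Lemma \ref{lem:step}(2) lets us prescribe each coefficient of $S$ with $(k,l)\ne(0,1)$. For $(k,l)=(0,1)$, the change is
\[
\oint\Bigl(\frac1{(1-g)^m(1+\kappa g)}-1\Bigr)d\tau .
\]
At $\kappa=0$ this tends to $+\infty$ with $m$. For fixed $m$ it is continuous in $\kappa$, and it decreases to $-\oint d\tau=-\infty$ as $\kappa\to\infty$. So it takes every real value.

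After finitely many corrections we obtain a pinned polynomial $H_n$ whose germs agree with those of $F^*$ up to degree $n$. Together with Propositions \ref{prop:semitoric} and \ref{prop:action}, this proves (1).

\emph{Step 2: the limit.} Let $\mu$ be the distance from $F$ to the set of focus-focus values, regarded as a function on $M$. Consider a correction of degree $n\ge2$. Its $C^{n-1}(M)$-norm and its Lipschitz constant in $(j,h,\theta)$ are $O(q^{-1/2})$. Its modulus is bounded by $O(q^{-1/2})\,\mu^{n-1}$.

Number these corrections by $i\ge1$. At the $i$-th one, choose $q$ so large that all three constants are at most $2^{-i-1}\inf\del_hH_1$. Then $H_n$ converges in $C^\infty(M)$, and in the Lipschitz norm, to a pinned function $H_\infty$. The finitely many corrections of degree $n+1$ are $O(\mu^{n+1})$, and so is the sum of all later ones. Hence $H_\infty-H_n=O(\mu^{n+1})$.

By Lemma \ref{lem:high}, the germs of $H_\infty$ and of $F^*$ have the same Taylor series. Theorem \ref{thm:PPT} now gives (2). \qed

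\section{{\bf Transition families on toric manifolds}}\label{sec:family}

Now let $s=0$ and $k_e=1$ for all $e\in\mcE$. The function $Z$ in \eqref{eq:X} is invariant under $N$ and the circle action. At most two coordinates vanish at any point, so $D>0$ and $X$ is smooth. The circle acts freely away from its fixed points. Write $H_t:=(1-2t)H+t\gamma X$ in this section.

\begin{proof}[Proof of Theorem \ref{thm:family}]
The system $F_0$ is toric, so let $t>0$.

\emph{Step 1: the reduced Hamiltonian.} Where $Z\ne0$, the function $H_t$ on a reduced space or on a fixed sphere of $J$ is
\[
(1-2t)h+t\gamma\,r(h)\cos\theta,\qquad r=\Bigl(\sum_{\{e,f\}\subset\mcE}n_{ef}^{-2}\Bigr)^{-1/2},\qquad n_{ef}:=2\sqrt{\ell_e\ell_f}.
\]
Differentiating in $h$, we find $n_{ef}''=-\frac12(\ell_e'\ell_f-\ell_e\ell_f')^2(\ell_e\ell_f)^{-3/2}\le0$. The inequality is strict if $e\in\mcE_-$ and $f\in\mcE_+$. The power mean $(\sum n_{ef}^{-2})^{-1/2}$ is a concave function of the $n_{ef}$ with positive partial derivatives. Hence $r''<0$.

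At a critical point we have $\sin\theta=0$, and the Hessian is $t\gamma\cos\theta\cdot\mathrm{diag}(r'',-r)$, which is definite. If exactly one $z_e$ with $e\in\mcE$ vanishes, then $dX$ is nonzero on the $z_e$-plane, whereas $dJ$ and $dH$ vanish on it. Such a point is not critical for the reduced function.

\emph{Step 2: points that are not isolated fixed points of $J$.} By Step 1, every singular point with $dJ\ne0$ is elliptic-regular. Along a fixed sphere, $J$ has a semidefinite Hessian whose kernel is tangent to the sphere. Points of the sphere with $dH_t\ne0$ are therefore elliptic-regular by Lemma \ref{lem:criteria}(1). At its other points, the Hessian of $H_t$ is definite along the sphere by Step 1. Adding a large multiple of the Hessian of $J$, with the appropriate sign, gives a definite form. These points are elliptic-elliptic by Lemma \ref{lem:criteria}(2).

\emph{Step 3: isolated fixed points of $J$.} Such a point lies over a vertex with edges $e,f\in\mcE$. Use the coordinates $(z_e,z_f)$, with all other coordinates positive.

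If the vertex lies over $j_\pm$, with $e$ its lower edge, then the Hessian of $J$ is a nonzero multiple of $|z_e|^2+|z_f|^2$. Modulo this form, $H_t$ has quadratic part
\[
\tfrac14(1-2t)(|z_e|^2-|z_f|^2)+t\gamma\re(z_e\overline{z_f})\ne0 .
\]
The point is elliptic-elliptic for all $t$.

At an interior vertex the slopes differ by one, so $J$ has quadratic part $\pm\frac12(|z_e|^2-|z_f|^2)$. Modulo this form, $H_t$ has quadratic part
\[
\pm\tfrac14(1-2t)(|z_e|^2+|z_f|^2)+t\gamma\re(z_ez_f).
\]
By Lemma \ref{lem:criteria}(3), the point is focus-focus if $|1-2t|<2t\gamma$, that is, for $t^-<t<t^+$. It is degenerate at $t^\pm$ and elliptic-elliptic otherwise.

\emph{Step 4: the times $1$ and $\frac12$.} On the level of a lower interior vertex with edges $e,f$, we have $r\le n_{ef}=2(h-\varphi_-)$. Thus $H_1\le-\varphi_--(1-2\gamma)(h-\varphi_-)$, so the minimum of $H_0$ has become the maximum of $H_1$. Upper vertices are treated symmetrically. Finally, $H_{1/2}=\frac\gamma2X$ vanishes at all transition points. Two of them on one level of $J$ therefore lie in the same fibre.
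\end{proof}

For example, take $[j_-,j_+]=[0,m+n+1]$, $\varphi_-=\sum_{\nu=1}^{m+n}(j-\nu)_+$ and $\varphi_+=C-\sum_{\nu=1}^{n}(j-\nu)_+$ with $C$ large. Then $F_{1/2}$ has $m$ single pinched and $n$ double pinched tori.

\begin{remark}\label{rem:sharp}
Suppose that a Delzant polygon has an interior vertex, and that its toric system starts a transition family in which all interior vertices give transition points. Then all non-vertical edges have integer slope. This is an obstruction of the kind found by Le Floch \& Palmer \cite{LP2}.

Indeed, focus-focus points have weights $\pm1$. So an edge with $k_e\ge2$ has no interior endpoint, and is, say, the whole upper boundary. Let $p$ be a transition point, and let $p'$ be a point over that edge with $J(p')=J(p)$. Because of its isotropy, $p'$ is a rank one singular point for all $t$. Being nondegenerate for all $t$, it remains a local maximum of $H_t$ on its level. At $t=1$, both $p'$ and $p$ then map to the upper boundary point of $F_1(M)$ over $J(p)$. This is impossible, since the fibres are connected and an elliptic-elliptic point is isolated in its fibre.
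\end{remark}

\end{document}
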